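\documentclass[aps,pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Universal Minimum in the Shear Viscosity of a Superfluid Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the static shear viscosity $\eta$ of a uniform two-component Fermi gas with a broad Feshbach resonance, in the limit of small reduced temperature $\theta=T/T_F$. We show that the minimum of $\eta$ versus interaction strength moves arbitrarily far onto the BEC side, as $1/(k_Fa)\simeq 0.06/\theta$, where $a$ is the s-wave scattering length and $k_F$ is the Fermi wave vector. The minimum value tends to a universal constant times the atom density $n$. Upper and lower variational bounds give $\eta_{min}=0.92(2)\,\hbar n$, while the viscosity at resonance diverges. The ratio of $\eta$ to the entropy density also has its minimum at $1/(k_Fa)\propto1/\theta$.
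\end{abstract}

\maketitle

A Fermi gas near a collisional (Feshbach) resonance can be tuned continuously from a BCS superfluid to a Bose-Einstein condensate (BEC) of dimers~\cite{OHara,RMP}. Its shear viscosity $\eta$ is among the smallest known in units of the entropy density $s$~\cite{Cao,Patel}, and is often compared with the conjectured bound $\eta/s\geq\hbar/(4\pi k_B)$~\cite{Kovtun}. Elliott, Joseph, and Thomas asked whether $\eta$, or $\eta/s$, is smallest exactly at resonance~\cite{Elliott}. In a trapped normal gas they found the minimum of $\eta$ on the BEC side, at an interaction strength that grows from $0.11$ to $0.29$ as the cloud is cooled. Quantum Monte Carlo~\cite{Wlazlowski} and self-consistent T-matrix calculations~\cite{Kagamihara} support a shift in this direction. Both rely on numerical analytic continuation, and the latter omits dimer-dimer collisions and the superfluid phase. At high temperature, two-body kinetic theory is even in $1/a$~\cite{Fujii}. Medium corrections then give a small shift~\cite{Bluhm}, but three-body collisions of the same order were not included. Recent perturbative work treats narrow resonances~\cite{Liao}. None of these calculations fixes the position and value of the minimum for a broad resonance with a small parameter controlling all omitted terms.

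In this Letter, we show that low temperature provides such a parameter. As $\theta\equiv T/T_F\rightarrow0$, the minimum moves into the regime of a dilute dimer condensate, where the leading collision processes are known exactly. First we reduce $\eta/(\hbar n)$ in this regime to a function of a single variable, which we bound from both sides. Then we show that the viscosity is larger at resonance and through the rest of the crossover. The shift of the minimum therefore grows without limit, and the ratio of the minimum viscosity to the resonant viscosity tends to zero.

We consider a uniform 50-50 mixture of atoms of mass $m$, with zero-range interactions and total density $n=k_F^3/(3\pi^2)$. The scattering length $a$ is varied at fixed $n$ and $T$. For $0<k_Fa\ll1$, the atoms form dimers of mass $M=2m$ and density $n_D=n/2$, with scattering length $a_{dd}=0.60\,a$~\cite{Petrov}. The sound speed $c$ is given by $Mc^2=4\pi\hbar^2a_{dd}\,n_D/M$. We define a scaled temperature
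\begin{equation}
\tau\equiv\frac{k_BT}{Mc^2}=\frac{3\pi}{2}\frac{\theta}{k_Fa_{dd}}=7.85\,\frac{\theta}{k_Fa}.
\label{eq:tau}
\end{equation}
The first form defines $\tau$ at any interaction strength, and the others hold in the BEC limit. At fixed $\tau$, the expansion parameter of the Bose gas is $(n_Da_{dd}^3)^{1/2}=1.3\,(\theta/\tau)^{3/2}$, which vanishes with $\theta$.

Shear stress is carried by the Bogoliubov excitations. With momentum in units of $Mc$ and energy in units of $Mc^2$, their spectrum is $\epsilon=q\sqrt{1+q^2/4}$. To leading order, they relax by the Beliaev and Landau processes $3\leftrightarrow1+2$. The kinetic equation for these processes is due to Kirkpatrick and Dorfman, who used it to study transport in a condensed Bose gas~\cite{Kirkpatrick}; see also Refs.~\cite{Nikuni,Reichl}. A scaling property, implicit in that equation, is central here. At fixed $\tau$, the pressure of the excitations is proportional to $Mc^2(Mc/\hbar)^3$, and their collision rate is proportional to $(Mc^2/\hbar)(Mc/\hbar)^3/n_D$. The viscosity scales as the ratio of the two, in which $c$ cancels. Hence,
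\begin{equation}
\eta=\hbar\,n\,F(\tau),
\label{eq:scaling}
\end{equation}
with no other dependence on the scattering length.

We find that the collision geometry can be solved in closed form~\cite{Supp}. Let $E\equiv\sqrt{1+\epsilon^2}=1+q^2/2$ and $N\equiv1/(e^{\epsilon/\tau}-1)$. For a collision with $\epsilon_3=\epsilon_1+\epsilon_2$, let $Z\equiv E_1+E_2+E_3$ and $\rho\equiv Z/(Z-1)^2$. Then
\begin{equation}
F(\tau)=\frac{1}{15\pi\tau}\,\sup_{\phi}\left[\,2L(\phi)-Q(\phi)\,\right],
\label{eq:F}
\end{equation}
where $\phi(\epsilon)$ describes the deviation from equilibrium and
\begin{eqnarray}
L(\phi)&=&\int_0^\infty\! d\epsilon\;q^3N(1+N)\,\phi,\nonumber\\
Q(\phi)&=&\int_0^\infty\! d\epsilon_1\int_0^\infty\! d\epsilon_2\;W\,G.
\label{eq:LQ}
\end{eqnarray}
Here,
\begin{eqnarray}
W&=&4Z\rho\,N_3(1+N_1)(1+N_2)\prod_{i=1}^3\left(1-\frac{1}{E_i}\right),\label{eq:W}\\
G&=&(\phi_1+\phi_2-\phi_3)^2\nonumber\\
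&&+\,3\rho\left(q_1^2\phi_2\phi_3+q_2^2\phi_1\phi_3-q_3^2\phi_1\phi_2\right).
\label{eq:G}
\end{eqnarray}

Any trial function in Eq.~\ref{eq:F} gives a lower bound on $F$. In this way we show that $F$ grows at least as $\tau^{-5}$ for $\tau\rightarrow0$ and at least as $\tau^2$ for $\tau\rightarrow\infty$~\cite{Supp}. For small $\tau$, the collisions are nearly collinear and hardly relax the stress, as in superfluid helium~\cite{Maris}. For large $\tau$, the dimer-dimer cross section is small. We also derive an upper bound, which is finite for every $\tau$. It follows that $F$ attains a positive minimum $F_*$ at a finite, nonzero $\tau_*$.

To determine these constants, we evaluate the bounds by quadrature. A two-parameter trial function gives the lower bounds $1.05$, $0.90$, $0.90$, $1.00$, and $1.14$ at $\tau=0.25$, $0.4$, $0.5$, $0.75$, and $1$. The upper bound at $\tau=0.5$ is below $0.94$. We obtain $F_*=0.92(2)$ and $\tau_*\simeq0.45$. The minimum is broad, and the bounds allow $0.3\lesssim\tau_*\lesssim0.6$.

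We now compare with the remainder of the crossover, $1/(k_Fa)\geq-K$, for any fixed $K>0$. For $\theta\ll1$, every interaction strength in this range either lies in the BEC limit or has $\tau\ll1$. In the second case the thermal excitations are phonons, with damping rates no larger than order $T^5$. Stress cannot relax faster than the phonons collide, and the variational principle gives~\cite{Supp}
\begin{equation}
\eta\geq C_K\,\frac{\hbar n}{\tau}\qquad(\tau\ll1),
\label{eq:phonon}
\end{equation}
where $C_K>0$ is independent of $\theta$ and $a$. This holds for either sign of the curvature of the phonon spectrum. At resonance, $\tau\propto\theta$, so that $\eta/(\hbar n)$ diverges as $\theta\rightarrow0$. Detailed phonon calculations give an even faster growth, $\theta^{-5}$~\cite{Rupak,Mannarelli}. The minimum over the entire range is therefore the minimum of Eq.~\ref{eq:scaling}. Using Eq.~\ref{eq:tau}, we obtain for $\theta\rightarrow0$,
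\begin{eqnarray}
\left(\frac{1}{k_Fa}\right)_{min}&=&0.127\,\frac{\tau_*}{\theta}=\frac{0.06(2)}{\theta},\label{eq:position}\\
\eta_{min}&=&F_*\,\hbar n=0.92(2)\,\hbar n.\label{eq:value}
\end{eqnarray}

The same analysis applies to $\eta/s$. In the BEC limit,
\begin{equation}
\frac{\eta}{s}=\frac{\hbar}{k_B}\,\frac{H(\tau)}{\theta^{3/2}},\qquad H(\tau)=\frac{2\,\tau^{7/2}F(\tau)}{L(\epsilon)},
\label{eq:etaovers}
\end{equation}
where $L(\epsilon)$ is Eq.~\ref{eq:LQ} with $\phi=\epsilon$. The function $H$ diverges at both ends, and Eq.~\ref{eq:phonon} again excludes the phonon regime. Hence, $\eta/s$ is also smallest at $1/(k_Fa)\propto1/\theta$, at least as far on the BEC side as $\eta$ itself. Its minimum grows as $\theta^{-3/2}$ and does not approach the bound of Ref.~\cite{Kovtun}.

Eq.~\ref{eq:position} continues the trend observed in Ref.~\cite{Elliott}, where cooling moves the minimum away from resonance, and shows that the shift does not saturate. Eq.~\ref{eq:value} shows that a viscosity of order $\hbar n$ does not require strong interactions. However small $k_Fa$ may be, there is a temperature at which the dimer gas has about the same $\eta/n$ as the resonant normal gas at $\theta\simeq0.3$~\cite{Li}. For example, at $\theta=0.03$ we predict a minimum near $1/(k_Fa)=1.9$, where $(n_Da_{dd}^3)^{1/2}\simeq0.02$. The excitations are dilute there, with a mean free path of order $10^2$ to $10^3$ times $\hbar/(Mc)$, so that a test requires a large uniform sample.

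These results are leading-order asymptotic statements of kinetic theory. They do not determine the size of the shift in the trapped normal gas of Ref.~\cite{Elliott}, for which $\theta$ is not small. We also make no claim for the far BCS limit, where $1/(k_Fa)\rightarrow-\infty$ as $\theta\rightarrow0$ and the pairing gap becomes comparable to $k_BT$.

\newpage
\widetext
\section{Supplemental Material}

This supplemental material contains the derivation of Eq.~\ref{eq:F} and of the lower and upper bounds on $F(\tau)$. We then state the assumptions behind the kinetic description, derive Eq.~\ref{eq:phonon}, and locate the minimum. Finally, we give the integrals that determine $F_*$ and $\tau_*$. We set $\hbar=k_B=1$. Except in \S~\ref{sec:assumptions}, we also set $M=c=1$, so that $T=\tau$ and the dimer coupling constant is $4\pi a_{dd}=1/n_D$.

\subsection{Kinetic Theory}

\subsubsection{Kinetic Equations}

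For a shear flow $u_x(y)$ of the normal component, we write the deviation from local equilibrium as $\delta N=-N(1+N)\,\Phi\,\partial_yu_x/\tau$. The linearized kinetic equation is ${\cal C}\Phi=q_xv_y$, where $\mathbf{v}=\partial\epsilon/\partial\mathbf{q}$, and the stress is $\int_{\mathbf q}q_xv_y\,\delta N$, with $\int_{\mathbf q}\equiv\int d^3\mathbf{q}/(2\pi)^3$. The collision operator ${\cal C}$ is symmetric and nonnegative, so the usual variational principle applies~\cite{Jensen},
\begin{equation}
T\eta=\sup_\Phi\left[\,2\ell-{\cal Q}\,\right],\qquad \ell=\int_{\mathbf q}N(1+N)\,q_xv_y\,\Phi .
\label{eq:var}
\end{equation}
For the processes $3\leftrightarrow1+2$, with $\mathbf{q}_3=\mathbf{q}_1+\mathbf{q}_2$~\cite{Kirkpatrick},
\begin{equation}
{\cal Q}=\frac{1}{2}\int_{\mathbf{q}_1}\int_{\mathbf{q}_2}2\pi\,\delta(\epsilon_3-\epsilon_1-\epsilon_2)\,\frac{A^2}{n_D}\,N_3(1+N_1)(1+N_2)\,(\Phi_1+\Phi_2-\Phi_3)^2 .
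\label{eq:calQ}
\end{equation}
The amplitude $A$ follows from the cubic term of the Bose Hamiltonian. We use the static structure factor $S\equiv q^2/(2\epsilon)=(E-1)/\epsilon$, for which the Bogoliubov coefficients are ${\sf u},{\sf v}=(1\pm S)/(2\sqrt{S})$. Then
\begin{equation}
A=2\left[{\sf u}_3({\sf u}_1{\sf u}_2-{\sf u}_1{\sf v}_2-{\sf v}_1{\sf u}_2)-{\sf v}_3({\sf v}_1{\sf v}_2-{\sf u}_1{\sf v}_2-{\sf v}_1{\sf u}_2)\right]=\frac{3P+d}{2\sqrt{P}},
\label{eq:A}
\end{equation}
where $P\equiv S_1S_2S_3$ and $d\equiv S_1+S_2-S_3$.

By rotational symmetry, $\Phi=\phi(\epsilon)\,\hat q_x\hat q_y$. Averaging over the orientation of the collision gives $\langle\hat q_{ix}\hat q_{iy}\hat q_{jx}\hat q_{jy}\rangle=p_{ij}/15$, where $p_{ij}\equiv1-\frac{3}{2}\sin^2\vartheta_{ij}$ and $\vartheta_{ij}$ is the angle between $\mathbf{q}_i$ and $\mathbf{q}_j$. Hence, $\ell=L/(30\pi^2)$, and $(\Phi_1+\Phi_2-\Phi_3)^2$ averages to $G/15$, with
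\begin{equation}
G=\phi_1^2+\phi_2^2+\phi_3^2+2p_{12}\phi_1\phi_2-2p_{13}\phi_1\phi_3-2p_{23}\phi_2\phi_3 .
\label{eq:Gp}
\end{equation}
The spectrum is convex, so that a momentum triangle exists for all $\epsilon_1,\epsilon_2>0$. After the orientation average, $d^3\mathbf{q}_1\,d^3\mathbf{q}_2=8\pi^2\prod_iq_i\,dq_i$, and $q\,dq=\epsilon\,d\epsilon/E$. Eq.~\ref{eq:calQ} becomes ${\cal Q}=Q/(120\pi^3n_D)$, with
\begin{equation}
W=A^2\,N_3(1+N_1)(1+N_2)\prod_i\frac{\epsilon_i}{E_i}.
\label{eq:W0}
\end{equation}
Rescaling $\phi\rightarrow4\pi n_D\,\phi$ in Eq.~\ref{eq:var} gives $\tau\eta=(2n_D/15\pi)\sup[2L-Q]$. With $2n_D=n$, this yields Eqs.~\ref{eq:scaling} and~\ref{eq:F}.

\subsubsection{Collision Geometry}

To find the angles, let $y_i\equiv E_i-1=q_i^2/2$, and let $Y_1,Y_2,Y_3$ be the elementary symmetric polynomials of the $y_i$. Heron's formula gives $|\mathbf{q}_1\times\mathbf{q}_2|^2=4Y_2-Y_1^2$. Energy conservation implies $4\sum_{i<j}\epsilon_i^2\epsilon_j^2=(\sum_i\epsilon_i^2)^2$. With $\epsilon_i^2=y_i^2+2y_i$, this reads
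\begin{equation*}
4\left(Y_2^2-2Y_1Y_3+2Y_1Y_2-6Y_3+4Y_2\right)=\left(Y_1^2+2Y_1-2Y_2\right)^2,
\end{equation*}
or $(4Y_2-Y_1^2)(Y_1+2)^2=8Y_3(Y_1+3)$. Since $Y_1=Z-3$ and $8Y_3=q_1^2q_2^2q_3^2$, we obtain
\begin{equation}
\sin^2\vartheta_{ij}=\rho\,q_k^2,\qquad \rho=\frac{Z}{(Z-1)^2},
\label{eq:angles}
\end{equation}
where $i,j,k$ are distinct. Using Eq.~\ref{eq:angles} in Eq.~\ref{eq:Gp} gives Eq.~\ref{eq:G}.

To simplify the amplitude, let $(w_1,w_2,w_3)\equiv(1/S_1,1/S_2,-1/S_3)$, with elementary symmetric polynomials $e_1,e_2,e_3$. Then $w_i^2y_i=y_i+2$, and energy conservation is $\sum_iw_iy_i=0$. It follows that $\sum_iw_i^2y_i=Z+3$ and $\sum_iy_i/w_i=-2e_2/e_3$. We multiply the identity $w_i^3-e_1w_i^2+e_2w_i-e_3=0$ by $y_i/w_i$ and sum over $i$, which gives $Z+3+e_2(Z-1)=0$. As $e_2=-d/P$,
\begin{equation}
d=\frac{Z+3}{Z-1}\,P,\qquad A^2=\frac{4Z^2}{(Z-1)^2}\,P=4Z\rho\,P .
\label{eq:d}
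\end{equation}
With $\epsilon S=E-1$, Eq.~\ref{eq:W0} reduces to Eq.~\ref{eq:W}.

As a check on the normalization, the diagonal part of $Q$ gives the relaxation rate of a single mode,
\begin{equation*}
\Gamma(\epsilon)=\frac{v}{4\pi n_D\,q^2N(1+N)}\left[\,2\int_0^\infty\! d\epsilon_2\,W\Big|_{\epsilon_1=\epsilon}+\int_0^\epsilon\! d\epsilon_1\,W\Big|_{\epsilon_3=\epsilon}\right].
\end{equation*}
For $q\ll1$, this yields $3q^5/(320\pi n_D)$ at $\tau=0$ and $(3\pi/4)\,a_{dd}\,Tq$ for $\tau\gg1$. These are the known Beliaev and Landau rates for the mode population~\cite{Giorgini}.

\subsection{Variational Solution}

\subsubsection{Lower Bound}

We take $\phi=\alpha S+\beta\epsilon$, so that $G=\alpha^2G_{SS}+2\alpha\beta\,G_{S\epsilon}+\beta^2G_{\epsilon\epsilon}$. Using $q^2=2\epsilon S$, $\epsilon/S=E+1$, and $\epsilon_3=\epsilon_1+\epsilon_2$ in Eq.~\ref{eq:G}, we find
\begin{equation}
G_{SS}=d^2,\qquad G_{S\epsilon}=3\rho P\,(\epsilon_3E_3-\epsilon_1E_1-\epsilon_2E_2),\qquad G_{\epsilon\epsilon}=6\rho\,\Pi\,d,
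\label{eq:Gtrial}
\end{equation}
where $\Pi\equiv\epsilon_1\epsilon_2\epsilon_3$. Let $L_S$, $L_\epsilon$, $Q_{SS}$, $Q_{S\epsilon}$, and $Q_{\epsilon\epsilon}$ denote the corresponding integrals in Eq.~\ref{eq:LQ}. Maximizing over $\alpha$ and $\beta$ gives
\begin{equation}
F\geq F_-\equiv\frac{1}{15\pi\tau}\,\frac{L_S^2\,Q_{\epsilon\epsilon}-2L_SL_\epsilon\,Q_{S\epsilon}+L_\epsilon^2\,Q_{SS}}{Q_{SS}\,Q_{\epsilon\epsilon}-Q_{S\epsilon}^2}.
\label{eq:Fminus}
\end{equation}

For the limiting forms, we write $x_i=\epsilon_i/\tau$ and ${\cal N}\equiv N_3(1+N_1)(1+N_2)$. As $\tau\rightarrow0$, we have $Z\rightarrow3$, $\rho\rightarrow3/4$, $P\rightarrow\Pi/8$, and $W\rightarrow\frac{9}{8}\Pi^2{\cal N}$. For $\phi=3S-\epsilon/2$, Eq.~\ref{eq:Gtrial} gives $G\rightarrow\frac{27}{64}\Pi^2$, while $L\rightarrow(4\pi^4/15)\,\tau^5$. The limits may be taken inside the integrals, because $Z\geq3$, $S\leq\epsilon/2$, and $1-1/E\leq\epsilon^2/2$ bound $WG$ by a constant times $\Pi^4{\cal N}$. Hence,
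\begin{equation}
\liminf_{\tau\rightarrow0}\,\tau^5F\geq\frac{1}{15\pi}\left(\frac{4\pi^4}{15}\right)^2\frac{512}{243\,I}>0,\qquad I\equiv\int_0^\infty\!\!\int_0^\infty\! dx_1dx_2\,(x_1x_2x_3)^4\,{\cal N}<\infty.
\label{eq:small}
\end{equation}

As $\tau\rightarrow\infty$, we take $\phi=\epsilon$, for which $L\rightarrow2^{3/2}\,\Gamma(7/2)\,\zeta(5/2)\,\tau^{7/2}$. Now $Z\rightarrow2\epsilon_3$ and $WG\rightarrow12\,\epsilon_1\epsilon_2\,{\cal N}$. Since $Z\geq\max(3,2\epsilon_3)$, $WG$ is bounded by a constant times this limit. Expanding the Bose factors gives $\int\!\!\int dx_1dx_2\,x_1x_2\,{\cal N}=\sum_{j\geq1}(\sum_{k\geq j}k^{-2})^2=3\zeta(3)$, so that
\begin{equation}
\liminf_{\tau\rightarrow\infty}\,\frac{F}{\tau^2}\geq\frac{8\,[\Gamma(7/2)\,\zeta(5/2)]^2}{540\,\pi\,\zeta(3)}=0.078 .
\label{eq:large}
\end{equation}

\subsubsection{Upper Bound}

Complementary bounds on transport coefficients can be obtained by comparing the collision operator with a simpler one~\cite{Jensen}. Here, the comparison follows from the geometry of a single collision. We note that $G=\frac{3}{2}\,{\rm tr}\,{\sf T}^2$, where
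\begin{equation*}
{\sf T}=\phi_1{\sf t}_1+\phi_2{\sf t}_2-\phi_3{\sf t}_3,\qquad {\sf t}_i\equiv\hat{\mathbf q}_i\hat{\mathbf q}_i-\tfrac{1}{3}.
\end{equation*}
Let $\hat{\mathbf z}$ be normal to the collision plane and $\hat{\mathbf n}_i\equiv\hat{\mathbf z}\times\hat{\mathbf q}_i$. The traceless tensor
\begin{equation*}
{\sf B}=\tfrac{1}{2}\left(\hat{\mathbf n}_2\hat{\mathbf n}_3+\hat{\mathbf n}_3\hat{\mathbf n}_2\right)-\cos\vartheta_{23}\,\hat{\mathbf z}\hat{\mathbf z}
\end{equation*}
is orthogonal to ${\sf t}_2$ and ${\sf t}_3$. It obeys $|{\rm tr}\,{\sf BT}|=|\phi_1|\sin\vartheta_{12}\sin\vartheta_{13}$ and ${\rm tr}\,{\sf B}^2=(1+3\cos^2\vartheta_{23})/2$. The same construction applies to each of the three momenta. The Cauchy-Schwarz inequality and Eq.~\ref{eq:angles} then yield
\begin{equation}
G\geq D_i\,\phi_i^2,\qquad D_i\equiv\frac{3\rho^2q_j^2q_k^2}{4-3\rho\,q_i^2}.
\label{eq:D}
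\end{equation}
Averaging the three inequalities gives $Q(\phi)\geq\int d\epsilon\,\nu\,\phi^2$, with
\begin{equation}
\nu(\epsilon)=\frac{2}{3}\int_0^\infty\! d\epsilon_2\,WD_1\Big|_{\epsilon_1=\epsilon}+\frac{1}{3}\int_0^\epsilon\! d\epsilon_1\,WD_3\Big|_{\epsilon_3=\epsilon}.
\label{eq:nu}
\end{equation}

Now we write $\phi=\phi^0+\chi$, where $\phi^0$ is any trial function. Then
\begin{equation*}
2L(\phi)-Q(\phi)=2L(\phi^0)-Q(\phi^0)+2\int d\epsilon\,R\,\chi-Q(\chi),
\end{equation*}
where the residual is
\begin{equation}
R(\epsilon)=q^3N(1+N)-2\int_0^\infty\! d\epsilon_2\,W\left(\phi^0_1+p_{12}\phi^0_2-p_{13}\phi^0_3\right)\Big|_{\epsilon_1=\epsilon}-\int_0^\epsilon\! d\epsilon_1\,W\left(\phi^0_3-p_{13}\phi^0_1-p_{23}\phi^0_2\right)\Big|_{\epsilon_3=\epsilon}.
\label{eq:R}
\end{equation}
Since $2R\chi-\nu\chi^2\leq R^2/\nu$, we obtain
\begin{equation}
F\leq\frac{1}{15\pi\tau}\left[\,2L(\phi^0)-Q(\phi^0)+\int_0^\infty\! d\epsilon\,\frac{R^2}{\nu}\right].
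\label{eq:Fplus}
\end{equation}

The choice $\phi^0=0$ shows that $F$ is finite. Keeping only $1\leq\epsilon_2\leq2$ in Eq.~\ref{eq:nu}, we see that $\nu$ is at least of order $\epsilon$ for small $\epsilon$, where $R\propto\epsilon$. For large $\epsilon$, $\nu$ is at least of order $e^{-\epsilon/\tau}/\epsilon$, while $R\propto\epsilon^{3/2}e^{-\epsilon/\tau}$. The integral in Eq.~\ref{eq:Fplus} therefore converges.

For each polynomially bounded $\phi$, $L$ and $Q$ are continuous in $\tau$, so that their supremum $F$ is lower semicontinuous. It is positive and finite, and it diverges at both ends by Eqs.~\ref{eq:small} and~\ref{eq:large}. Hence, $F$ attains a positive minimum at a finite, nonzero $\tau_*$.

\subsection{Basic Assumptions}
\label{sec:assumptions}

We assume that the static viscosity of the infinite uniform gas is given by the kinetic equation for its weakly damped excitations. We do not derive that equation from the many-body Hamiltonian. Here we estimate the omitted terms by the standard power counting, first in the BEC limit and then in the phonon regime.

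\subsubsection{Validity of the Bogoliubov Description}

At fixed $\tau$, Eq.~\ref{eq:tau} gives $k_Fa\propto\theta$. The dimer binding energy is then $E_b/T=2/[\theta(k_Fa)^2]\propto\theta^{-3}$, so that unpaired atoms are exponentially rare. Thermal momenta obey $(qa)^2\propto\theta^3$, and the internal structure of a dimer is not resolved. The composite nature of the dimers enters only through $a_{dd}$, even in the first correction to the mean field equation of state~\cite{Leyronas}.

Each additional loop in the Bose gas carries a factor $(Mc)^3/n_D=(4\pi)^{3/2}(n_Da_{dd}^3)^{1/2}\propto\theta^{3/2}$. This factor controls the condensate depletion, the shifts and widths of the excitation energies, and the collisions that involve four excitations. Eq.~\ref{eq:scaling} therefore has relative corrections of order $\theta^{3/2}$, up to possible logarithms, when $\tau$ is confined to a closed interval of positive values.

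For $\tau\gg1$, the thermal excitations are free dimers, which form a fraction of order $\theta^{3/2}$ of the gas. Collisions among them are rarer than collisions with the condensate by this factor. The lower bound of Eq.~\ref{eq:large} then remains valid at small $\theta$, however large $\tau$ becomes.

\subsubsection{Viscosity in the Phonon Regime}

For $1/(k_Fa)\geq-K$ and $\theta\rightarrow0$, the gap for breaking pairs is much larger than $T$. If also $\tau\ll1$, the thermal excitations are phonons, with $\epsilon\simeq cq$. Their interactions follow from quantum hydrodynamics at any interaction strength~\cite{Kurkjian}. The squared matrix element for three collinear phonons is $(1+\gamma_G)^2\,c\,q_1q_2q_3/(2mn)$, where $\gamma_G=\partial\ln c/\partial\ln n$ is bounded across the crossover. For a convex spectrum, the golden rule gives
\begin{equation}
\Gamma(\epsilon)\leq C\,\frac{\epsilon\,(\epsilon+T)^4}{mn\,c^5},
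\label{eq:Gamma}
\end{equation}
with a constant $C$. For a concave spectrum, three-phonon processes are forbidden, and the four-phonon rate is of higher order in $T$~\cite{Kurkjian}. When the curvature is small enough to compete with the linewidth, the rate is at most of the order of Eq.~\ref{eq:Gamma}~\cite{Andreev}. We use only this inequality, so the sign of the curvature is not needed.

For a collision with at most four participants, the squared change in $\sum_i\Phi_i$ is at most $4\sum_i\Phi_i^2$. Hence, ${\cal Q}\leq4\int_{\mathbf q}N(1+N)\,\Gamma\,\Phi^2$. With $\Phi=q_xv_y$, we find
\begin{equation*}
\ell=\frac{2\pi^2}{225}\frac{T^5}{c^3},\qquad {\cal Q}\leq C'\,\frac{T^{10}}{mn\,c^8},
\end{equation*}
where $C'$ is a numerical multiple of $C$. Optimizing the amplitude of $\Phi$ in Eq.~\ref{eq:var} gives $\eta\geq\ell^2/(T{\cal Q})$. This is at least a constant times $mnc^2/T=n/(2\tau)$, which establishes Eq.~\ref{eq:phonon}.

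\subsubsection{Location of the Minimum}

We choose $\tau_0$ small enough that Eq.~\ref{eq:phonon} gives $\eta>2F_*n$ for $\tau\leq\tau_0$. We choose $\tau_1$ large enough that Eq.~\ref{eq:large} gives the same for $\tau\geq\tau_1$. Both choices are independent of $\theta$. In the range $1/(k_Fa)\geq-K$, the ratio of $c$ to the Fermi velocity is small only in the BEC limit. Every interaction strength with $\tau\geq\tau_0$ therefore lies in that limit when $\theta$ is small. For $\tau_0\leq\tau\leq\tau_1$, Eq.~\ref{eq:scaling} holds with a vanishing relative error. The smallest value of $\eta/n$ then tends to $F_*$, and the corresponding $\tau$ approaches a minimizer of $F$. This gives Eqs.~\ref{eq:position} and~\ref{eq:value}.

The pressure of the Bogoliubov excitations is $\int d\epsilon\,q^3N/(6\pi^2)$ in the units $M=c=1$. Its temperature derivative gives
\begin{equation*}
s=(MT)^{3/2}\,\frac{L_\epsilon}{6\pi^2\,\tau^{7/2}},\qquad (MT)^{3/2}=3\pi^2n\,\theta^{3/2},
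\end{equation*}
from which Eq.~\ref{eq:etaovers} follows. The ratio $L_\epsilon/\tau^{7/2}$ vanishes as $\tau^{3/2}$ for small $\tau$ and tends to a constant for large $\tau$, so that $H$ diverges at both ends. In the phonon regime, $s=2\pi^2T^3/(45c^3)$, and Eq.~\ref{eq:phonon} bounds $\theta^{3/2}\eta/s$ from below by a constant times $\tau^{-5/2}$. The preceding argument therefore also applies to $\eta/s$. At fixed $T$, raising $\tau$ lowers every excitation energy and increases $s$. Hence, $H(\tau)>H(\tau_*)$ for $\tau<\tau_*$, and the minimum of $\eta/s$ lies at $\tau\geq\tau_*$.

\subsection{Evaluation of the Shear Viscosity}

The existence of the minimum and the powers of $\theta$ are analytic results. Only the constants $F_*$ and $\tau_*$ require numerical integration. The integrands are elementary functions, and we evaluate them by hand with the trapezoidal rule on the grid $\epsilon_i=j_i/2$, where $j_i$ is an integer. Energy is conserved exactly on this grid. For $\tau=0.25$, the step in $\epsilon_1$ is halved. For $\epsilon_3>6$, we extrapolate the smooth factor multiplying $N_3(1+N_3)$. Halving the step in $\epsilon_1$ lowers $Q_{SS}$ by 2\% at $\tau=0.25$ and by 0.7\% at $\tau=0.4$. We therefore estimate a quadrature error of about 1\% or less in $F_-$. The results are listed in Table~\ref{tab:lower}. Interpolation places the minimum of $F_-$ at $\tau\simeq0.44$, with the value $0.90$.

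For the upper bound, we take $\tau=0.5$ and the optimal trial function $\phi^0=244.6\,S-23.86\,\epsilon$, for which $2L-Q=21.3$. Table~\ref{tab:upper} lists $R$ and $\nu$. Both vanish linearly as $\epsilon\rightarrow0$, and we find $\int d\epsilon\,R^2/\nu\simeq0.6$. Eq.~\ref{eq:Fplus} then gives $F(0.5)\leq0.93$, or $0.94$ with allowance for the quadrature error. As a check, the residual integrates to zero against $S$ and $\phi^0$ within the accuracy of the sums, as the variational equations require. The interpolated $F_-$ exceeds $0.94$ outside $0.3\lesssim\tau\lesssim0.6$, which sets the range quoted for $\tau_*$.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\tau$ & $L_S$ & $L_\epsilon$ & $Q_{SS}$ & $Q_{S\epsilon}$ & $Q_{\epsilon\epsilon}$ & $F_-$\\ \hline
0.25 & $7.30\times10^{-3}$ & $1.792\times10^{-2}$ & $5.561\times10^{-6}$ & $2.006\times10^{-5}$ & $9.772\times10^{-5}$ & 1.05\\ \hline
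0.40 & $5.150\times10^{-2}$ & 0.1453 & $1.913\times10^{-4}$ & $7.567\times10^{-4}$ & $4.107\times10^{-3}$ & 0.90\\ \hline
0.50 & 0.1240 & 0.3797 & $8.545\times10^{-4}$ & $3.561\times10^{-3}$ & $2.058\times10^{-2}$ & 0.90\\ \hline
0.75 & 0.5667 & 2.065 & $1.009\times10^{-2}$ & $4.679\times10^{-2}$ & 0.3091 & 1.00\\ \hline
1.00 & 1.575 & 6.613 & $4.908\times10^{-2}$ & 0.2475 & 1.823 & 1.14\\ \hline
\end{tabular}
\caption{Trapezoidal sums for the integrals in Eq.~\ref{eq:Fminus}. The last column is the lower bound on $\eta/(\hbar n)$.}
\label{tab:lower}
\end{table}

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$\epsilon$ & 0.25 & 0.5 & 1 & 1.5 & 2 & 2.5 & 3 & 3.5 & 4 & 5 & 6\\ \hline
$10^3R$ & 27 & 12 & 3 & 7 & $-3$ & $-8$ & $-5$ & $-1.5$ & 0.8 & 1.2 & 0.5\\ \hline
$10^3\nu$ & 1.05 & 1.62 & 1.42 & 0.86 & 0.56 & 0.39 & 0.26 & 0.16 & 0.090 & 0.023 & 0.005\\ \hline
\end{tabular}
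\caption{Residual $R$ of Eq.~\ref{eq:R} and comparison function $\nu$ of Eq.~\ref{eq:nu} at $\tau=0.5$.}
\label{tab:upper}
\end{table}

\end{document}
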